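\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Osgood-Sobolev transport via two smooth flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of De Philippis and Franchi: bounded solutions of the transport equation are unique and renormalized when the vector field is divergence-free and satisfies an \(L^p\) Osgood condition. After adding a constant, a mollified solution is carried exactly by a smooth flow, and one differential inequality shows that this flow stays close to that of the mollified vector field. The proof needs no harmonic analysis, superposition principle or optimal transport. We also recover their estimate on propagation of regularity. Both results are obtained for all \(p\ge1\) and all Osgood moduli.
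\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
We consider the Cauchy problem
\begin{equation}\label{tr}\tag{T}
\begin{cases}
\partial_t u+b\cdot\nabla u=0,\\
u(0,\cdot)=u_0
\end{cases}
\end{equation}
on \([0,T]\times\T^d\), where \(\diver b=0\). Its bounded solutions are unique if \(b\) is Sobolev in space, by the work of DiPerna and Lions~\cite{DL89}, and even if \(b\) is \(BV\), by the work of Ambrosio~\cite{Amb04}. Crippa and De Lellis~\cite{CDL08} later estimated the flow of a Sobolev field directly, starting from the case \(\omega(s)=s\) of the inequality
\begin{equation}\label{e:haj}
|f(x)-f(y)|\le\omega(|x-y|)\bigl(g(x)+g(y)\bigr)
\qquad\text{for a.e. }(x,y).
\end{equation}
In that case, and for \(p>1\), the existence of such a \(g\in L^p\) characterizes \(W^{1,p}\), see~\cite{Haj96}.

Li and Luo~\cite{LL15} extended these flow estimates to the case in which \(\omega\) is an \emph{Osgood modulus}. For us this means that \(\omega:[0,\infty)\to[0,\infty)\) is continuous, increasing, concave, positive away from the origin, and satisfies
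\begin{equation}\label{e:osgood}
\int_0^1\frac{ds}{\omega(s)}=+\infty .
\end{equation}
De Philippis and Franchi~\cite{DPF26} recently proved well-posedness of~\eqref{tr} for such fields, through a Littlewood-Paley analysis of a weighted energy. The original method of DiPerna and Lions meets a real obstacle here: Franchi and Johansson~\cite{FJ26} showed that its commutators can be unbounded in \(L^1\).

\subsection{Main results}
We call \(g\ge0\) \emph{admissible} for \(f\) if~\eqref{e:haj} holds, and we write \(\|f\|_{\dot M^{\omega,p}}\) for the infimum of \(\|g\|_{L^p(\T^d)}\) over admissible \(g\). The purpose of this note is to give an elementary and self-contained proof of the following statement.

\begin{thm}\label{t:main}
Let \(p\in[1,\infty)\) and let \(\omega\) be an Osgood modulus. Suppose that \(b\in L^1([0,T]\times\T^d;\R^d)\) is divergence-free and that
\[
L(t):=\int_0^t\|b(s,\cdot)\|_{\dot M^{\omega,p}}\,ds
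\]
is finite for \(t=T\). Then, for each \(u_0\in L^\infty(\T^d)\), problem~\eqref{tr} has exactly one bounded distributional solution \(u\). It is renormalized: for every continuous \(F:\R\to\R\), the function \(F(u)\) is the solution with datum \(F(u_0)\).
\end{thm}

This contains~\cite[Theorem~1.1]{DPF26}, where it is also assumed that \(p>1\), that \(b\) is bounded, and that \(\omega(\lambda s)\le C\lambda^\beta\omega(s)\) for some \(\beta>0\) and all \(s,\lambda\in(0,1]\).

The same approach gives propagation of regularity. This is measured by the seminorms \(B^{\omega,a}\) of~\cite{DPF26}, recalled in Section~\ref{s:spaces}. For \(\omega(s)=s\) they reduce to the logarithmic scale of~\cite{BN21,MS22}.

\begin{thm}\label{t:reg}
In the setting of Theorem~\ref{t:main}, let \(0<a\le p/2\). Then, for every \(t\in[0,T]\),
\[
\|u(t)\|_{B^{\omega,a}}\le C\bigl(\|u_0\|_{B^{\omega,a}}+L(t)^a\|u_0\|_{L^\infty}\bigr),
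\]
where \(C\) depends only on \(d\), \(\omega\) and \(a\).
\end{thm}

For \(a\ge\frac12\), and under the three additional assumptions above, this is~\cite[Theorem~1.2]{DPF26}. The restriction \(a\le p/2\) is shown to be sharp in~\cite{FJ26}, for \(p>1\) and \(d\ge2\). For \(\omega(s)=s\) and \(p=1\) our hypothesis is stronger than \(b\in L^1_tW^{1,1}_x\), so we make no claim about general \(W^{1,1}\) fields.

\subsection{Ideas of the proof}
Let a subscript \(\eps\) denote mollification in space. The DiPerna-Lions commutator is the divergence of \(u_\eps b-(ub)_\eps\). This vector field tends to zero in \(L^1\) with no regularity assumption on \(b\), so the whole difficulty lies in differentiating it. We avoid doing so by absorbing it into the velocity. Constants solve~\eqref{tr}, so we may assume that \(1\le u\le2\), and then
\[
\partial_tu_\eps+\diver(v^\eps u_\eps)=0,
\qquad
v^\eps:=\frac{(ub)_\eps}{u_\eps}.
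\]
Thus \(u_\eps\) is carried by the flow of the smooth field \(v^\eps\), and this flow compresses volumes by a factor of at most \(2\). We compare it with the flow of \(b_\eps\). The comparison requires the two fields to be close in \(L^1\), but only one of them to satisfy~\eqref{e:haj}. The flow of \(b_\eps\) does not depend on \(u\), and uniqueness follows. Reversing time turns weak convergence into strong convergence, which gives renormalization.

The ingredients have well-known sources. The comparison of flows is the stability estimate of~\cite{CDL08}, in the Osgood form of~\cite[Theorem~3.1]{LL15}; we reprove it in a few lines. The use of time reversal follows Bouchut and Crippa~\cite{BC06}. The field \(v^\eps\) is the one with which the usual proof of Ambrosio's superposition principle begins, see~\cite[Sections~8.1 and~8.2]{AGS08}.

The closest earlier arguments combine that principle with a functional of Crippa-De Lellis type, as in~\cite{RZ10} and~\cite[Section~3]{ACF15}. In particular, Luo~\cite[Theorem~2.7]{Luo16} proved in this way the uniqueness of bounded probability densities solving possibly degenerate Fokker-Planck equations on \(\R^d\). His coefficients are bounded and autonomous, and satisfy a variant of~\eqref{e:haj} with \(g\in L^1_{\rm loc}\). The uniqueness part of Theorem~\ref{t:main}, including the case \(p=1\), is therefore within reach of that method, and our contribution is the shorter argument. The route through superposition constructs a measure on path space by compactness, shows that it is concentrated on integral curves of \(b\), couples two such measures, and only then applies the flow estimate. We apply the estimate before letting \(\eps\to0\), and the other steps are no longer needed. Another related proof, for Sobolev fields, is that of Seis~\cite{Sei17}, which uses Kantorovich-Rubinstein distances.

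For Theorem~\ref{t:reg} we follow the Lagrangian strategy of Bru\`e and Nguyen~\cite{BN21,BN20}, pairing a two-point estimate for the flow with a pointwise inequality for the datum. Here too we use only smooth flows.

\section{Smooth flows and preliminary estimates}

Functions on \(\T^d=\R^d/\Z^d\) are identified with periodic functions on \(\R^d\), and integrals with no indicated domain are over \(\T^d\). Since \(\omega\) is increasing, \eqref{e:haj} on the torus is equivalent to~\eqref{e:haj} on \(\R^d\) with the Euclidean distance, and we use the latter form. Section~\ref{s:spaces} is needed only for Theorem~\ref{t:reg}.

\subsection{Smooth flows}\label{s:flows}
We recall the classical method of characteristics, see for instance~\cite[Section~8.1]{AGS08}. Let \(v\in L^1(0,T;C^k(\T^d;\R^d))\) for every \(k\). Its flow, defined by \(\partial_tX_t=v(t,X_t)\) and \(X_0=\mathrm{id}\), consists of diffeomorphisms of \(\R^d\) that commute with integer translations. Suppose that \(\rho\in W^{1,1}(0,T;C^1(\T^d))\) solves \(\partial_t\rho+\diver(v\rho)=0\). By Liouville's formula, \(\rho(t,X_t)\det\nabla X_t\) is constant in time, so that
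\begin{equation}\label{e:push}
\int f(X_t)\,\rho(0)\,dx=\int f\,\rho(t)\,dx
\qquad\text{for all }f\in L^1(\T^d).
\end{equation}
If \(\diver v=0\), then \(X_t\) preserves Lebesgue measure. In that case \(u_0\circ X_t^{-1}\) is a distributional solution of the transport equation with field \(v\), for any bounded datum \(u_0\).

\subsection{Mollification}
We write \(f_\eps\) for the convolution of \(f\), in space only, with a standard nonnegative mollifier at scale \(\eps\).

\begin{lem}\label{l:moll}
If \(g\in L^1(\T^d)\) is admissible for \(f\in L^1(\T^d;\R^d)\), then
\[
|f_\eps(x)-f_\eps(y)|\le\omega(|x-y|)\bigl(g_\eps(x)+g_\eps(y)\bigr)
\qquad\text{for all }x,y\in\R^d.
\]
\end{lem}

\begin{proof}
By Fubini's theorem, for a.e.\ \(h\) we have \(|f(\cdot+h)-f|\le\omega(|h|)(g(\cdot+h)+g)\) almost everywhere. Mollifying gives the claim whenever \(x-y\) is such an \(h\), and continuity gives it in general.
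\end{proof}

\subsection{Weighted spaces}\label{s:spaces}
Fix \(a>0\). The constants implicit in \(\lesssim\) and \(\sim\) depend only on \(d\), \(\omega\) and \(a\). Set
\[
\Omega(r):=\int_r^1\frac{ds}{\omega(s)}\qquad\text{for }r>0.
\]
This function is strictly decreasing, and by~\eqref{e:osgood} it maps \((0,1]\) onto \([0,\infty)\). We denote the inverse by \(R:[0,\infty)\to(0,1]\). Concavity gives \(\omega(s)\ge\omega(1)s\) on \([0,1]\), whence
\begin{equation}\label{e:slow}
\Omega(r')-\Omega(r)\le\frac{\log(r/r')}{\omega(1)}
\qquad\text{for }0<r'\le r\le1.
\end{equation}

The seminorm of~\cite{DPF26} is
\begin{equation}\label{e:defB}
\|f\|_{B^{\omega,a}}^2:=\sum_{k\ge1}\Omega(2^{-k})^{2a}\sum_{\xi\in\Z^d}m_k(\xi)^2|\widehat f(\xi)|^2,
\end{equation}
where the \(m_k\) are Littlewood-Paley multipliers. We use only that \(m_k\ge0\), that \(m_k(\xi)=0\) unless \(2^{k-2}<|\xi|<2^k\), and that \(\sum_{k\ge1}m_k(\xi)=1\) for \(|\xi|\ge1\).

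To express this seminorm through differences, we set, for a Borel function \(f\in L^2(\T^d)\),
\[
S_rf(x):=\fint_{B_r(0)}|f(x+h)-f(x)|^2\,dh,
\qquad
\sigma_f(r):=\int S_rf\,dx.
\]
Averaging the inequality \(|f(x)-f(y)|^2\le2|f(x)-f(z)|^2+2|f(z)-f(y)|^2\) over \(z\in B_r(x)\), we get
\begin{equation}\label{e:pointwise}
|f(x)-f(y)|^2\le2^{d+1}\bigl(S_{2r}f(x)+S_{2r}f(y)\bigr)
\qquad\text{if }|x-y|\le r.
\end{equation}

\begin{lem}\label{l:norm}
For \(f\in L^2(\T^d)\) and \(r>0\) we have \(\sigma_f(2r)\lesssim\sigma_f(r)\). Moreover,
\[
\|f\|_{B^{\omega,a}}^2\sim\int_0^\infty\sigma_f(R(\lambda))\,\lambda^{2a-1}\,d\lambda .
\]
\end{lem}

\begin{proof}
The average of \(|e^{2\pi i\xi\cdot h}-1|^2\) over \(h\in B_r(0)\) is a positive continuous function of \(r|\xi|>0\). It is comparable to \((r|\xi|)^2\) near zero and tends to \(2\) at infinity. Hence, by Parseval's identity,
\[
\sigma_f(r)\sim\sum_{\xi\ne0}\min\{1,r|\xi|\}^2\,|\widehat f(\xi)|^2 .
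\]
This gives the first claim. For the second, fix \(\xi\in\Z^d\setminus\{0\}\) and let \(\ell:=\Omega(1/|\xi|)\). It suffices to check that
\[
\sum_{k\ge1}\Omega(2^{-k})^{2a}m_k(\xi)^2
\sim(1+\ell)^{2a}
\sim\int_0^\infty\min\{1,R(\lambda)|\xi|\}^2\,\lambda^{2a-1}\,d\lambda .
\]
On the left, at most two of the \(m_k(\xi)\) are nonzero, and they add up to one. For these \(k\), \eqref{e:slow} gives \(\max\{\ell,\Omega(1/2)\}\le\Omega(2^{-k})\le\ell+(\log4)/\omega(1)\). On the right, the minimum equals \(1\) for \(\lambda\le\ell\) and is at least \(R(1)\) for \(\lambda\le1\), which gives the lower bound. By~\eqref{e:slow} it is at most \(e^{-\omega(1)(\lambda-\ell)}\) for \(\lambda\ge\ell\), which gives the upper bound.
\end{proof}

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:reg}}

From now on \(b\) is as in Theorem~\ref{t:main}.

\begin{defn}
A function \(u\in L^\infty([0,T]\times\T^d)\) is a \emph{bounded solution} of~\eqref{tr} if
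\begin{equation}\label{e:weak}
\int_0^T\!\!\int u\,(\partial_t\zeta+b\cdot\nabla\zeta)\,dx\,dt+\int u_0\,\zeta(0)\,dx=0
\qquad\text{for all }\zeta\in C_c^\infty([0,T)\times\T^d).
\end{equation}
\end{defn}

As usual (see~\cite{AC14}), we modify \(u\) on a null set of times so that \(t\mapsto u(t)\) is weakly\(^*\) continuous in \(L^\infty\). Then
\begin{equation}\label{e:weak2}
\int u(t)\phi\,dx=\int u_0\phi\,dx+\int_0^t\!\!\int u\,b\cdot\nabla\phi\,dx\,ds
\end{equation}
for all \(t\in[0,T]\) and \(\phi\in C^\infty(\T^d)\). Let \(Y^\eps_t\) be the flow of \(b_\eps\), which preserves Lebesgue measure, and set
\[
w^\eps(t):=u_0\circ(Y^\eps_t)^{-1}.
\]
Both theorems rest on the following fact.

\begin{prop}\label{p:key}
If \(u\) is any bounded solution with datum \(u_0\), then \(w^\eps(t)\to u(t)\) in \(L^2(\T^d)\) as \(\eps\to0\), for every \(t\in[0,T]\).
\end{prop}

\begin{proof}
Since \(\diver b=0\), constants are solutions. Replacing \(u\) by \(\frac32+\alpha u\) with \(\alpha>0\) small, we may thus assume that \(1\le u\le2\).

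\smallskip
\emph{Step 1: a flow that carries \(u_\eps\).}
Let \(v^\eps:=(ub)_\eps/u_\eps\). This field belongs to \(L^1_tC^k_x\) for every \(k\), and we call \(X^\eps_t\) its flow. Testing~\eqref{e:weak2} with translates of the mollifier gives \(\partial_tu_\eps=-\diver(ub)_\eps=-\diver(v^\eps u_\eps)\), so~\eqref{e:push} holds for \(X^\eps_t\) with \(\rho=u_\eps\). As \(1\le u_\eps\le2\), it follows that
\begin{equation}\label{e:compr}
\int f(X^\eps_t)\,dx\le2\int f\,dx\qquad\text{for all }f\ge0 .
\end{equation}
Moreover, both \((ub)_\eps\) and \(u_\eps b_\eps\) converge to \(ub\) in \(L^1_{t,x}\), so that
\begin{equation}\label{e:close}
\|v^\eps-b_\eps\|_{L^1_{t,x}}\le\|(ub)_\eps-u_\eps b_\eps\|_{L^1_{t,x}}\longrightarrow0 .
\end{equation}

\smallskip
\emph{Step 2: the two flows are close.}
Let \(D^\eps_s:=|X^\eps_s-Y^\eps_s|\), which is a periodic function of \(x\). For \(\delta>0\) let \(\Phi_\delta(r):=\int_0^r\frac{d\tau}{\omega(\tau)+\delta}\). For every \(x\) and a.e.\ \(s\),
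\[
\partial_s\Phi_\delta(D^\eps_s)
\le\frac{|v^\eps-b_\eps|(s,X^\eps_s)}{\delta}
+\frac{|b_\eps(s,X^\eps_s)-b_\eps(s,Y^\eps_s)|}{\omega(D^\eps_s)+\delta}.
\]
If \(g\in L^p\) is admissible for \(b(s,\cdot)\), Lemma~\ref{l:moll} bounds the last quotient by \(g_\eps(X^\eps_s)+g_\eps(Y^\eps_s)\). By~\eqref{e:compr}, the integral of the quotient in \(x\) is then at most \(3\|g\|_{L^1}\le3\|g\|_{L^p}\). We take the infimum over \(g\), apply~\eqref{e:compr} also to the first term, and integrate in time. Since \(D^\eps_0=0\), we obtain
\[
\int\Phi_\delta(D^\eps_t)\,dx\le\frac2\delta\,\|v^\eps-b_\eps\|_{L^1_{t,x}}+3L(T).
\]
By~\eqref{e:close} and Chebyshev's inequality, for every \(\kappa>0\),
\[
\limsup_{\eps\to0}\bigl|\{x\in\T^d:D^\eps_t(x)>\kappa\}\bigr|\le\frac{3L(T)}{\Phi_\delta(\kappa)} .
\]
The Osgood condition~\eqref{e:osgood} gives \(\Phi_\delta(\kappa)\to\infty\) as \(\delta\to0\). Hence \(D^\eps_t\to0\) in measure.

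\smallskip
\emph{Step 3: convergence.}
Let \(\phi\in C(\T^d)\). By~\eqref{e:push} for the two flows,
\[
\int\phi\,\bigl(u_\eps(t)-w^\eps(t)\bigr)\,dx
=\int\bigl(\phi(X^\eps_t)\,(u_0)_\eps-\phi(Y^\eps_t)\,u_0\bigr)\,dx .
\]
The right-hand side tends to zero by Step~2, because \(\phi\) is uniformly continuous and \((u_0)_\eps\to u_0\) in \(L^1\). Since \(\|w^\eps(t)\|_{L^2}=\|u_0\|_{L^2}\), we conclude that \(w^\eps(t)\rightharpoonup u(t)\) weakly in \(L^2\), and that
\begin{equation}\label{e:decay}
\|u(t)\|_{L^2}\le\|u_0\|_{L^2}.
\end{equation}
By~\eqref{e:weak2}, the function \(s\mapsto u(t-s)\) is a bounded solution on \([0,t]\) with datum \(u(t)\) and field \(-b(t-s,\cdot)\). This field satisfies the same assumptions as \(b\), so~\eqref{e:decay} applies to the reversed solution and yields \(\|u_0\|_{L^2}\le\|u(t)\|_{L^2}\). Therefore \(\|w^\eps(t)\|_{L^2}=\|u(t)\|_{L^2}\), and the convergence is strong.
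\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

\begin{proof}
The functions \(w^\eps\) are bounded by \(\|u_0\|_{L^\infty}\) and satisfy~\eqref{e:weak} with \(b_\eps\) in place of \(b\). Since \(b_\eps\to b\) in \(L^1_{t,x}\), any of their weak\(^*\) limit points as \(\eps\to0\) is a bounded solution. Uniqueness follows from Proposition~\ref{p:key}, because \(w^\eps\) depends only on \(b\) and \(u_0\).

Finally, let \(F\) be continuous and let \(z\) be the solution with datum \(F(u_0)\). Applying Proposition~\ref{p:key} to \(u\) and to \(z\), we see that
\[
F(w^\eps(t))=F(u_0)\circ(Y^\eps_t)^{-1}
\]
converges in measure both to \(F(u(t))\) and to \(z(t)\). Hence \(F(u)=z\).
\end{proof}

\subsection{Proof of Theorem~\ref{t:reg}}
We will integrate admissible functions along trajectories, so we first check that they can be chosen measurably in time.

\begin{lem}\label{l:select}
For every \(\eps>0\) there is a measurable \(g^\eps:[0,T]\times\T^d\to[0,\infty)\) such that, for a.e.\ \(s\) and all \(x,y\in\R^d\),
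\begin{gather*}
|b_\eps(s,x)-b_\eps(s,y)|\le\omega(|x-y|)\bigl(g^\eps(s,x)+g^\eps(s,y)\bigr),\\
\|g^\eps(s,\cdot)\|_{L^p}\le\|b(s,\cdot)\|_{\dot M^{\omega,p}}+\eps .
\end{gather*}
\end{lem}

\begin{proof}
Let \((\gamma_j)\) be a uniformly dense sequence in the set of nonnegative continuous functions on \(\T^d\). Let \(A_j\) be the set of times \(s\) at which both inequalities hold with \(\gamma_j\) in place of \(g^\eps(s,\cdot)\). It is measurable, since it suffices to test rational \(x\) and \(y\). For a.e.\ \(s\) there is a \(g\) admissible for \(b(s,\cdot)\) with \(\|g\|_{L^p}\le\|b(s,\cdot)\|_{\dot M^{\omega,p}}+\eps/2\), and there is a \(j\) with \(g_\eps\le\gamma_j\le g_\eps+\eps/2\). Then \(s\in A_j\) by Lemma~\ref{l:moll}. We set \(g^\eps(s,\cdot):=\gamma_j\) for the least \(j\) such that \(s\in A_j\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:reg}]
Fix \(t\), \(\eps\), and a Borel representative of \(u_0\) bounded by \(\|u_0\|_{L^\infty}\). Write \(Z:=(Y^\eps_t)^{-1}\) and \(w:=w^\eps(t)=u_0\circ Z\), and define
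\[
H(x):=\int_0^tg^\eps\bigl(s,Y^\eps_s(Z(x))\bigr)\,ds .
\]
The maps \(Y^\eps_s\circ Z\) preserve Lebesgue measure, so \(\|H\|_{L^p}\le L(t)+\eps T\) by Minkowski's inequality.

For \(x\ne y\), the distance \(r(s):=|Y^\eps_s(Z(x))-Y^\eps_s(Z(y))|\) never vanishes, and Lemma~\ref{l:select} gives \(\int_0^t|r'|/\omega(r)\,ds\le H(x)+H(y)\). Hence
\begin{equation}\label{e:twopoint}
\Omega(|Z(x)-Z(y)|)\ge\Omega(|x-y|)-H(x)-H(y).
\end{equation}

Let \(\lambda>0\) and \(0<|h|\le R(3\lambda)\). If \(H(x)\le\lambda\) and \(H(x+h)\le\lambda\), then~\eqref{e:twopoint} gives \(|Z(x+h)-Z(x)|\le R(\lambda)\). In this case, by~\eqref{e:pointwise},
\[
|w(x+h)-w(x)|^2\lesssim(S_{2R(\lambda)}u_0)(Z(x+h))+(S_{2R(\lambda)}u_0)(Z(x)).
\]
The remaining points \(x\in\T^d\) form a set of measure at most \(2|\{H>\lambda\}|\), on which the left-hand side is at most \(4\|u_0\|_{L^\infty}^2\). We integrate in \(x\), using that \(Z\) preserves measure, and then average in \(h\). With the first part of Lemma~\ref{l:norm}, this gives
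\[
\sigma_w(R(3\lambda))\lesssim\sigma_{u_0}(R(\lambda))+\|u_0\|_{L^\infty}^2\,|\{H>\lambda\}| .
\]
Now multiply by \(\lambda^{2a-1}\) and integrate over \(\lambda>0\). By the second part of Lemma~\ref{l:norm}, and since \(2a\le p\),
\[
\|w^\eps(t)\|_{B^{\omega,a}}^2
\lesssim\|u_0\|_{B^{\omega,a}}^2+\|u_0\|_{L^\infty}^2\int H^{2a}\,dx
\le\|u_0\|_{B^{\omega,a}}^2+\|u_0\|_{L^\infty}^2\bigl(L(t)+\eps T\bigr)^{2a}.
\]
By Proposition~\ref{p:key}, the Fourier coefficients of \(w^\eps(t)\) converge to those of \(u(t)\) as \(\eps\to0\). Fatou's lemma in~\eqref{e:defB} completes the proof.
\end{proof}

\end{document}
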